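\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\newcommand{\equ}[1]{Eq.~(\ref{equ:#1})}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\deltacp}{\delta_\mathrm{CP}}

\title{Degeneracy-Free Earth Tomography \\ with Atmospheric Neutrino Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf\boldmath
Atmospheric neutrino detectors are expected to measure the lower mantle density to a few percent, but fits of the core density show degenerate solutions. We prove that the event spectrum nevertheless fixes the entire radial electron density uniquely. We use exact three-flavor oscillations and one charge-blind event sample, with any threshold and with Gaussian resolutions of any size, common to all channels. All oscillation parameters and normalizations are free, while the unoscillated rates must have a generic power-law form in one energy window. For any number of layers, $\Delta\chi^2$ is bounded from below by a parabola over the whole parameter range, with a curvature proportional to the exposure $T$. If directions, crust, unoscillated rates and oscillation parameters are known, no layer model is needed, and the electron content of every shell, including the inner core, is fixed to $O(\sqrt{\ln T/T})$. We do not evaluate the constants for a specific detector.
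}
\end{quote}

\section{Introduction}

Matter effects in neutrino oscillations~\cite{MSW} make the electron density of the earth observable, see Ref.~\cite{Review} for a review. Winter~\cite{Winter} simulated this measurement for PINGU and ORCA with seven density layers, including systematics and correlations with the oscillation parameters. For ten years of data and the normal mass ordering, he found a precision of 4--5\% in the lower mantle. The outer core, however, had a degenerate solution at about $1.55$ times the true density, and he concluded that a degeneracy-free measurement of the core calls for new technology. Later forecasts cover DUNE~\cite{Kelly,Denton}, ORCA~\cite{Capozzi}, Hyper-Kamiokande~\cite{HK}, a magnetized iron calorimeter~\cite{ICAL}, and the IceCube Upgrade~\cite{IceCube}. They vary a few parameters of the earth, often under constraints from its mass and moment of inertia. The linear response to each of 64 shells has been computed in Ref.~\cite{Goos}. Such studies cannot tell whether two very different profiles, with different nuisance parameters, may produce the same spectrum. If they did, no amount of data would separate them.

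The known inversion results do not settle this question. The inverse scattering approach~\cite{Ermilova} needs phases which are not observed, and Ref.~\cite{Ohlsson} replaces it by a numerical search. The Fourier inversion of Ref.~\cite{Akhmedov} and the second order treatments in Refs.~\cite{Asaka,Zhuridov} are perturbative, whereas the matter effect at a few GeV is large. Closest to our work is Ilmavirta~\cite{Ilmavirta}, who proved that a $C^{1,\alpha}$ density is determined by the full evolution operator, known up to an overall phase along every line through the body; see Ref.~\cite{Bohr} for stability with full matrix data. He pointed out that neutrino experiments do not supply such data, so that his theorem does not apply to them.

Here we prove global uniqueness and stability for a spherical earth from the kind of data that is recorded: a smeared sum of flavor probabilities of neutrinos and antineutrinos, at a single site and above a threshold. The density may be large and may have jumps. To our knowledge, this is the first such result. The work is analytical, and the proofs are given in the Appendix.

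\section{Model and Methods}

We describe the earth, of radius $R$, by its matter potential $V=\sqrt2\,G_F n_e$. A {\em profile} is any bounded, non-negative, measurable function $V(t)$ of $t=R^2-r^2$. As usual, converting $n_e$ into a mass density requires the electron fraction $Y_e$. We neglect production height and detector depth. An up-going neutrino with zenith angle $\theta_z$ then travels along a chord $-\ell\le x\le\ell$ of length $L=2\ell=2R|\cos\theta_z|$, which we label by $u=\ell^2$. Its column density, in radians, is
\begin{equation}
X(u)=\int_{-\ell}^{\ell}V(u-x^2)\,dx=\int_0^u\frac{V(t)\,dt}{\sqrt{u-t}}\,.
\label{equ:column}
\end{equation}
This function is continuous and vanishes at the horizon. It determines the profile by Abel's formula
\begin{equation}
\int_0^tV(t')\,dt'=\frac1\pi\int_0^t\frac{X(u)\,du}{\sqrt{t-u}}\,.
\label{equ:abel}
\end{equation}

The evolution operator $S(x,y)$ is generated by
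\begin{equation}
\mathcal H=kM+V\,\Pi\,,\quad k=\frac1{2E}\,,\quad
M=U\,\mathrm{diag}(\mu_1,\mu_2,\mu_3)\,U^\dagger\,,\quad \Pi=|\nu_e\rangle\langle\nu_e|\,,
\end{equation}
where $\mu_j=m_j^2-m_1^2$. The probabilities are $P_{\alpha\beta}(k)=|S_{\beta\alpha}|^2$ with $S\equiv S(\ell,-\ell)$. Complex conjugation of the evolution equation shows that those for antineutrinos are $P_{\alpha\beta}(-k)$. We write $p_j=|U_{ej}|^2$, $p_{ij}=p_i-p_j$ and $\mu_{ij}=\mu_i-\mu_j$. We admit all oscillation parameters, in either mass ordering, with
\begin{equation}
p_1>p_2>p_3>0\,,\qquad |\mu_{31}|>4\mu_{21}>0\,.
\label{equ:range}
\end{equation}

We need only one event sample, such as the cascades. Its rate in true energy and direction is
\begin{equation}
F(E,\theta_z)=w_0+\sum_{\alpha,\beta}\left[w_{\alpha\beta}\,P_{\alpha\beta}(k)+\bar w_{\alpha\beta}\,P_{\alpha\beta}(-k)\right]
\label{equ:rate}
\end{equation}
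for $0<E_{\min}\le E\le E_{\max}$, with no oscillations for down-going events. The {\em weights} $w_{\alpha\beta},\bar w_{\alpha\beta}\ge0$ are continuous functions of $E$ and $\theta_z$. They contain flux, cross section, effective mass and flavor (mis-)identification, and the continuous weight $w_0>0$ is the neutral current background.

The observed spectrum is $\Rop F$, where the response $\Rop$ is known and is the same for all channels of the sample. It smears the energy with a Gaussian whose variance $q(E)>0$ has a continuous, positive derivative, as do all parameterizations in Ref.~\cite{Winter}. It smears the direction by an angle $\psi$ with the spherical Gaussian $\propto\exp[\cos\psi/\sigma(E)^2]$, where $\sigma(E)>0$ is continuous. We use the up-going events in a bounded range of reconstructed energy, and a nested sequence of binnings whose bin sizes tend to zero. For exposure $T$, expected true counts $N_b^0$ and fit counts $N_b$, the performance indicator is the usual Poisson form without fluctuations,
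\begin{equation}
\Delta\chi^2=2\sum_b\left[N_b-N_b^0+N_b^0\ln(N_b^0/N_b)\right]\,.
\end{equation}
Priors and further event samples can only increase it.

Some condition on the weights is necessary, since a flavor-blind detector sees no oscillations. We make one assumption on the weights and one on the true earth.

\medskip\noindent{\bf (A)} In some energy window $J$, however narrow, each weight for up-going events is a sum of powers $k^\gamma$. The exponents come from a known finite set $\Gamma\subset\mathbb R$, while the coefficients may be unknown continuous functions of $\theta_z$. One exponent $\gamma_*$ occurs only in $w_{ee}$ and $\bar w_{ee}$, with coefficients $a$ and $\bar a$ such that $a+\bar a>0$, and $\gamma_*+1,\gamma_*+2,\ldots$ are not in $\Gamma$.

\medskip\noindent{\bf (B)} The true earth has $0<X(u)<\tau/2$ for all $u>0$. Here $\tau$ is the smallest $y>0$ for which $p_{12}\,y$ and $p_{23}\,y$ are both multiples of $2\pi$ at the true mixing angles, and $\tau=\infty$ if there is no such $y$.

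\medskip
The simplest case of (A) is one power law per channel with generic spectral indices, which reflects that the atmospheric $\nu_e$ flux falls faster than the $\nu_\mu$ flux. Moreover, any continuous weights can be approximated uniformly by weights obeying (A): take Bernstein polynomials of degree $n$ in $k$, and add $\epsilon k^{n+1}$ to $w_{ee}$. The normalization, cross section, flavor, polarity and zenith slope systematics of Ref.~\cite{Winter} only change the coefficients.

Assumption (B) holds for the Preliminary Reference Earth Model (PREM)~\cite{PREM}. For $Y_e=0.5$ one has $V\simeq1.93\times10^{-4}\,\mathrm{km^{-1}}$ per $\mathrm{g\,cm^{-3}}$. The mean density along the diameter is $8.6\,\mathrm{g\,cm^{-3}}$, so that $X\lesssim21$. For $\sin^2\theta_{13}=0.022$ and $0.27\le\sin^2\theta_{12}\le0.34$, the ratio $p_{12}/p_{23}$ lies strictly between 1 and 2. Hence $\tau/2\ge3\pi/p_{23}>30$, unless the ratio is exactly $3/2$, in which case $\tau/2\simeq23.5$. We do not impose (B) on the fit profiles.

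A rough estimate, which is not used in the proofs, shows where the core degeneracy comes from. Well above the core resonance, $\nu_e$ is nearly a propagation eigenstate in the core. Raising the density then mainly multiplies its amplitude by $e^{-i\delta X}$, and the probabilities nearly recur at $\delta X=2\pi$. The chord at $\theta_z=160^\circ$ examined in Ref.~\cite{Winter} crosses $5400\,\mathrm{km}$ of outer core at about $11\,\mathrm{g\,cm^{-3}}$, which contributes $11.5$ to $X$. The recurrence is therefore expected at
\begin{equation}
\rho/\bar\rho\simeq1+2\pi/11.5\simeq1.55\,,
\end{equation}
which is the value found in that simulation. Such a slip by $2\pi$ cannot be hidden on all chords at once. The shift $\delta X$ rises continuously from zero at the edge of the core, and in this example it passes through $\pi$ near $\theta_z=150^\circ$. Our uniqueness proof rests on the same observation: we extract exact phases proportional to $X$, and follow them continuously from the horizon to the nadir.

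\section{Results}

\begin{table}[t]
\begin{center}\small
\begin{tabular}{l|lll}
\hline
 & Result 1 & Result 2 & Result 3\\
\hline
Profile & arbitrary & any number of layers & arbitrary below crust\\
Oscillation parameters & free & free & fixed\\
Coefficients in (A) & free functions & finitely many, free & fixed\\
Energy resolution & finite & finite & finite\\
Angular resolution & finite & finite & perfect\\
Conclusion & $V$ is unique & $\Delta\chi^2\ge cT|\delta\rho|^2$ & $\Delta\chi^2\asymp T\int\delta X^2du$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:results}Overview of the results. None of them uses charge identification, a low threshold, or the mass and moment of inertia of the earth.}
\end{table}

We address three questions: a) Can two different earths give the same spectrum? b) Does a binned fit of layer densities converge to the true solution only? c) What can be measured without layers? The answers are summarized in Tab.~\ref{tab:results}. Throughout, we assume \equ{range} and (A), with the same $J$, $\Gamma$ and $\gamma_*$, for the true and the fit configuration, and (B) for the true one. True values carry an index $0$.

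\medskip\noindent{\bf Result 1 (uniqueness).} {\it If any choice of profile, oscillation parameters and weights reproduces the true spectrum $\Rop F_0$, then $V=V_0$ almost everywhere. The values of $\theta_{12}$, $\theta_{13}$, $\Delta m_{21}^2$ and $\Delta m_{31}^2$, including its sign, are also the true ones.}

\medskip
Thus no change of the density can be absorbed by $\theta_{23}$, $\deltacp$ or the mass ordering, even if the normalization of every channel is adjusted separately in every direction. The threshold may lie far above the core resonance. The next result turns this into a bound for a finite number of bins.

\medskip\noindent{\bf Result 2 (layer models).} {\it Let $V=\sum_{i=1}^n\rho_iV_i$ with linearly independent profiles $V_i$ and scaling factors $\rho_i\ge0$. Let the $\rho_i$, the oscillation parameters and the weights vary over compact sets containing the true values, with the weights in a finite-dimensional space. For every sufficiently fine binning there is a constant $c>0$, independent of $T$, such that for all $\rho$
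\begin{equation}
\min\Delta\chi^2\ \ge\ c\,T\sum_{i=1}^n(\rho_i-\rho_{i,0})^2\,.
\label{equ:layers}
\end{equation}
The minimum is taken over all six oscillation parameters and all weights, without priors.}

\medskip
This covers the seven layers of Ref.~\cite{Winter}, without the 30\% external constraints used there, as well as the 64 shells of Ref.~\cite{Goos}. Secondary minima may exist, but they lie above the parabola. Any solution which misplaces a scaling factor by $\delta$ has $\Delta\chi^2>9$ once $T>9/(c\,\delta^2)$. All errors, including that of the inner core, shrink at least as $T^{-1/2}$, and the modeled systematics do not produce a floor. Within our model, a given detector technology therefore always yields degeneracy-free information on the core at some finite exposure.

\medskip\noindent{\bf Result 3 (no layers).} {\it Fix the oscillation parameters and the weights. Let the direction be measured exactly and be unbinned, and let the energy be smeared and binned sufficiently finely. Consider all profiles $0\le V\le V_{\max}$ which equal $V_0\le V_{\max}$ in a surface shell $t<u_0$, where $V_{\max}$ and $u_0>0$ are arbitrary. There are constants $0<c\le C$ such that, for all these profiles and all $T$,
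\begin{equation}
c\,T\int_0^{R^2}(X-X_0)^2\,du\ \le\ \Delta\chi^2\ \le\ C\,T\int_0^{R^2}(X-X_0)^2\,du\,.
\label{equ:free}
\end{equation}
This remains true for all weights sufficiently close to those obeying (A), and hence on an open and dense set of continuous weights.}

\medskip
Up to constants, the oscillation measurement is thus equivalent to a direct measurement of the column density, as in an X-ray image. This holds for large deviations too, although the probabilities oscillate as functions of the density. Because the bound is two-sided, its dependence on $T$ and on the profile cannot be improved.

One consequence concerns the depth resolution. Take a structure $\delta V=\epsilon f((t-t_1)/h)$ of any fixed shape $f\neq0$ supported in $[0,1]$, with $t_1+h\le R^2$. Rescaling \equ{column} gives $\int\delta X^2du\ge\mathrm{const}\cdot\epsilon^2h^2$. The exposure needed to see it grows at most as $h^{-2}$, for any energy resolution. The oscillation length, which is the relevant scale for a single baseline~\cite{Ohlsson}, therefore sets no limit once the directions are resolved.

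Another consequence concerns the electron content. Splitting the integral in \equ{abel} at $t-u=R^2/T$, with $T>1$ in fixed units, and applying the Cauchy--Schwarz inequality to the part with $t-u>R^2/T$ gives
\begin{equation}
\pi\left|\int_0^t\delta V\,dt'\right|\ \le\ \frac{4R^2V_{\max}}{\sqrt T}+\sqrt{\frac{\Delta\chi^2\,\ln T}{c\,T}}\,.
\end{equation}
The volume element is $2\pi r\,dt$ with $r$ bounded and monotonic in $t$. After an integration by parts, all profiles below a fixed $\Delta\chi^2$ therefore have the true number of electrons in {\em every} spherical shell up to $O(\sqrt{\ln T/T})$. Compared with the $T^{-1/2}$ law for layers, freeing the whole profile costs at most a factor $\sqrt{\ln T}$ in the scaling.

Note that we prove that $c$ is positive, but do not compute it. It depends on the detector and may be very small for a high threshold or poor resolutions. Our results therefore neither contradict nor replace the ten-year precisions in Ref.~\cite{Winter} and later forecasts, and the required exposure may be impractically large. We also do not cover unknown or channel-dependent resolutions, and Results~1 and~2 need (A) to hold exactly.

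\section{Summary and Conclusions}

We have shown that, under assumptions (A) and (B), one charge-blind atmospheric neutrino sample determines the radial electron density of the earth uniquely, from the crust to the inner core. For layer models, $\Delta\chi^2$ has a global quadratic lower bound with all oscillation parameters and normalizations free. For free profiles and exact directions, it is equivalent to the squared distance between the column densities.

The known degeneracy of the outer core matches a slip of the column phase by $2\pi$, and within our model it is an effect of finite statistics. The estimate in Sec.~2 suggests that the angular resolution just inside the edge of the core is what helps to remove it. The next step is a numerical evaluation of the constant in \equ{layers}, which would convert the bound into an exposure for a given experiment.

\clearpage
\appendix
\section*{Derivation of Uniqueness and Stability}

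We first collect properties of the evolution operator and of the response, and then prove the three results in turn. The limit $k\to\infty$ serves only to show that certain analytic functions do not vanish. No data below the threshold are used.

\subsection*{Evolution Operator}

{\bf Analyticity.} The Dyson series shows that $S$ is an entire function of $k$. So is $P_{\alpha\beta}(k)=S_{\beta\alpha}(k)\,[S_{\beta\alpha}(k^*)]^*$, which is bounded for real $k$. The same series shows that the probabilities are smooth in the $\rho_i$ and in the oscillation parameters, uniformly over our range of energies and directions.

\medskip\noindent{\bf Continuity.} The partial column
\begin{equation}
\varphi(u,x)=\int_0^xV(u-y^2)\,dy=\frac{\mathrm{sgn}\,x}{2}\int_{u-x^2}^{u}\frac{V(t)\,dt}{\sqrt{u-t}}
\end{equation}
is the integral of $V$ against an $L^1$ function, which depends continuously in $L^1$ on $(u,x)$ in a compact set. Hence $\varphi$ is continuous, and it converges uniformly if a bounded sequence of profiles converges weak-$*$ in $L^\infty$. Factoring $e^{-i\varphi\Pi}$ out of the state leaves the Hamiltonian $k\,e^{i\varphi\Pi}Me^{-i\varphi\Pi}$, which depends on $V$ only through $\varphi$. Therefore $S(x,y)$ is continuous in $(k,u,x,y)$, and it converges uniformly along such a sequence for bounded $k$.

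\medskip\noindent{\bf Large $k$.} This is the weak matter effect regime, cf.\ Ref.~\cite{Ioannisian}, which we need for rough profiles. Choose the phases of the mass states such that $U_{ej}=\sqrt{p_j}$. Let $y\in[0,L]$ be the distance traveled, and let $\Phi$ be diagonal with $\Phi_j(y)=k\mu_jy+p_j\int_0^yV$. Then $S=Ue^{-i\Phi(L)}W(L)U^\dagger$, where $W$ is unitary and
\begin{equation}
iW'=BW\,,\quad W(0)=1\,,\quad B_{ij}=(1-\delta_{ij})\sqrt{p_ip_j}\;V\,e^{i(\Phi_i-\Phi_j)}\,.
\end{equation}
Each non-zero entry of $B$ is a $k$-independent integrable function times $e^{ik\mu_{ij}y}$. By the Riemann--Lebesgue lemma, $\hat B(y)=\int_0^yB$ tends to zero uniformly in $y$ as $k\to\pm\infty$. An integration by parts gives $W-1=-i\hat BW+\int_0^y\hat BBW$, so that $W\to1$ uniformly. Hence
\begin{align}
S_{ee}&=\sum_jp_j\,e^{-i(k\mu_jL+p_jX)}+o(1)\,,\label{equ:see}\\
P_{ee}&=\sum_jp_j^2+2\sum_{i<j}p_ip_j\cos(k\mu_{ij}L+p_{ij}X)+o(1)\,.\label{equ:pee}
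\end{align}

We also need first variations with respect to $V$, $p$ and $\mu$, with bounded $\delta V$. We have $\delta W(L)=-iW(L)\int_0^LW^\dagger\,\delta B\,W\,dy$. The matrix $\delta B$ is off-diagonal with entries $(f_{ij}+k\,g_{ij})e^{ik\mu_{ij}y}$, where $f_{ij}$ and $g_{ij}$ are integrable and independent of $k$, and $g_{ij}\propto\delta\mu_{ij}$. Inserting $W=1+o(1)$ and using the Riemann--Lebesgue lemma again gives $\delta W=o(k)$, and $\delta W=o(1)$ if $\delta\mu=0$. Thus $\delta P_{\alpha\beta}=O(k)$, and \equ{pee} may be differentiated with an error $o(k)$. If $\delta\mu=0$, these bounds improve to $O(1)$ and $o(1)$.

\subsection*{Detector Response and Spectral Weights}

{\bf The response is injective.} This is close to the identifiability of Gaussian mixtures~\cite{Bruni}; we give a direct proof. Let $F$ be square integrable with $\Rop F=0$ in the analysis range. Since $\Rop F$ is real-analytic in reconstructed energy and direction, it vanishes everywhere. The angular smearing multiplies the Legendre component $F_l(E)$ by a factor $h_l(E)\propto\int_{-1}^1e^{z/\sigma^2}P_l(z)\,dz$, which is positive by Rodrigues' formula. For exact directions, $h_l=1$. With $f=h_lF_l$, the two-sided Laplace transform in the reconstructed energy gives
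\begin{equation}
\int_{E_{\min}}^{E_{\max}}f(E)\,e^{Es+q(E)s^2/2}\,dE=0\qquad\text{for all }s\in\mathbb C\,.
\end{equation}
Fix an interior energy $E_1$, set $\Theta=(E-E_1)s+[q(E)-q(E_1)]s^2/2$, and define the entire function
\begin{equation}
Z(s)=\int_{E>E_1}f\,e^{\Theta}\,dE=-\int_{E<E_1}f\,e^{\Theta}\,dE\,.
\end{equation}
Using the first form for $\mathrm{Re}\,s^2\le0$ and the second for $\mathrm{Re}\,s^2\ge0$, we obtain $|Z|\le\|f\|_1\,e^{E_{\max}|s|}$. On the imaginary axis, the first form is bounded and tends to zero. On the real axis, the second form is bounded, because $q'\ge b>0$ implies $\Theta\le(E_1-E)(|s|-bs^2/2)\le E_{\max}/(2b)$. By the Phragm\'en--Lindel\"of theorem in each quadrant, $Z$ is bounded. It is therefore constant, and hence zero. So $Z(0)=\int_{E>E_1}f\,dE=0$ for every $E_1$, which gives $f=0$ and $F=0$.

\medskip\noindent{\bf The survival channel can be isolated.} On each chord, (A) gives
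\begin{equation}
F=\sum_{\gamma\in\Gamma}k^\gamma G_\gamma(k)\quad\text{in }J\,,\qquad G_{\gamma_*}=aP_{ee}(k)+\bar aP_{ee}(-k)\,,
\label{equ:powers}
\end{equation}
with entire functions $G_\gamma$. Continuing this expression $m$ times around $k=0$ multiplies each term by $e^{2\pi im\gamma}$. For $m=0,1,2,\ldots$ this is a Vandermonde system for the partial sums over the classes of $\gamma$ modulo one. The values of $F$ in $J$ therefore determine, linearly and for all $k>0$,
\begin{equation}
F_*(k)=G_{\gamma_*}(k)+\sum_{n\ge1}k^{-n}G_{\gamma_*-n}(k)\,,
\label{equ:star}
\end{equation}
where the sum is finite. This step uses only that the $G_\gamma$ are entire. If they are also bounded on the real axis, then $F_*=G_{\gamma_*}+O(1/k)$.

\subsection*{Proof of Result 1}

By injectivity and continuity, the observed spectrum determines $F$, and hence $F_*$, on every chord. Let $\langle f\rangle=\lim_{z\to\infty}z^{-1}\int_1^zf(k)\,dk$. The three $|\mu_{ij}|$ are distinct by \equ{range}. Then \equ{pee} gives $\langle F_*\rangle=(a+\bar a)\sum_lp_l^2>0$, and for $\omega>0$
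\begin{equation}
I(\omega,u)\equiv\frac{\langle F_*\cos(k\omega L)\rangle}{\langle F_*\rangle}=
\begin{cases}
p_ip_j\cos[p_{ij}X(u)]\big/\sum_lp_l^2 & \text{if }\omega=|\mu_{ij}|\,,\\
0&\text{otherwise.}
\end{cases}
\label{equ:lines}
\end{equation}
The weights, $\theta_{23}$ and $\deltacp$ have dropped out. The true and the fit configuration have the same function $I$.

For $u\to0$ we have $X\to0$, and $I$ consists of three lines with strengths proportional to $p_1p_2>p_1p_3>p_2p_3$. The order of the strengths identifies the lines, and their ratios together with $\sum_jp_j=1$ fix the $p_j$. The positions fix the $|\mu_{ij}|$, and $\mu_{31}>0$ holds exactly if $|\mu_{31}|>|\mu_{32}|$. This is the interference argument known from reactor neutrinos~\cite{Piai}. Both configurations thus have the same $p$ and $\mu$.

On every chord, \equ{lines} now fixes $\cos\alpha$, $\cos\beta$ and $\cos(\alpha+\beta)$, where $\alpha=p_{12}X$ and $\beta=p_{23}X$. It therefore also fixes $\sin\alpha\sin\beta$, and hence the pair $(\alpha,\beta)$ modulo $2\pi$ up to a common sign. Consequently, for each $u$,
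\begin{equation}
X-X_0\in\tau\mathbb Z\qquad\text{or}\qquad X+X_0\in\tau\mathbb Z\,,
\end{equation}
where $\tau\mathbb Z=\{0\}$ for $\tau=\infty$. By (B), neither alternative allows $X=\tau/2$. Since $X$ is continuous and starts from zero, $0\le X<\tau/2$ on all chords. Then $0<X+X_0<\tau$ excludes the second alternative, and $|X-X_0|<\tau/2$ gives $X=X_0$. Finally, \equ{abel} gives $V=V_0$.\hfill$\square$

\subsection*{Proof of Result 2}

The passage from uniqueness and linearized uniqueness to stability with finitely many measurements is a known compactness argument~\cite{Bourgeois,Alberti}. We adapt it so that the nuisance parameters need not be measurable themselves.

Let $\xi=(\rho_1,\ldots,\rho_n,p_2,p_3,\mu_{21},\mu_{31})$, and let $\eta$ collect $\theta_{23}$, $\deltacp$ and the weights. Let $\mathcal N\subset L^2$ be the linear span of all rates $F(\xi_0,\eta)$. The parameters $\theta_{23}$ and $\deltacp$ enter $S$ only through conjugation with a constant unitary matrix in the $\mu$--$\tau$ sector, see Ref.~\cite{Series}. All probabilities are therefore linear combinations of finitely many functions which depend on $\xi$ alone, and $\mathcal N$ is finite-dimensional. Each of its elements has the form of \equ{powers} with bounded $G_\gamma$, the true $P_{ee}$, and real coefficients $a'$, $\bar a'$.

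{\it Step 1: $F(\xi,\eta)\notin\mathcal N$ for $\xi\ne\xi_0$.} If $F(\xi,\eta)$ equals an element of $\mathcal N$, then comparing $\langle F_*\rangle$ gives $a'+\bar a'>0$. The proof of Result~1 then applies unchanged, and gives $\xi=\xi_0$ because the $V_i$ are linearly independent.

{\it Step 2: $\delta F\equiv\partial_\xi F(\xi_0,\eta)\,\delta\xi\notin\mathcal N$ for $\delta\xi\neq0$.} Suppose that $\delta F\in\mathcal N$. Then $(\delta F)_*$ is bounded for large $k$. On the other hand, \equ{star} and the variation of \equ{pee} give
\begin{align}
(\delta F)_*=-2kL\sum_{i<j}p_ip_j\,\delta\mu_{ij}\big[&(a+\bar a)\cos(p_{ij}X_0)\sin(k\mu_{ij}L)\nonumber\\
&+(a-\bar a)\sin(p_{ij}X_0)\cos(k\mu_{ij}L)\big]+o(k)\,.
\end{align}
Near the horizon $\cos(p_{ij}X_0)\ne0$, and so $\delta\mu=0$. The error is then $o(1)$, and we can compare the constant terms and the $\cos(k\mu_{ij}L)$ terms. With $\lambda=(a'+\bar a')/(a+\bar a)$, this gives on every chord
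\begin{equation}
\delta\sum_lp_l^2=\lambda\sum_lp_l^2\,,\qquad
\delta\left[p_ip_j\cos(p_{ij}X)\right]=\lambda\,p_ip_j\cos(p_{ij}X_0)\,.
\end{equation}
The line strengths in \equ{lines} are therefore stationary. For $u\to0$, this makes $p_1/p_2$ and $p_2/p_3$ stationary, so that $\delta p=0$. What remains is $\sin(p_{ij}X_0)\,\delta X=0$ for all pairs. If both $\sin(p_{12}X_0)$ and $\sin(p_{23}X_0)$ vanished, we would have $2X_0\in\tau\mathbb Z$, contrary to (B). Hence $\delta X=0$ on all chords, and $\delta\rho=0$ by \equ{abel}.

{\it Step 3: compactness.} Let $\mathcal K$ be the closure of the set of quotients
\begin{equation}
g=\frac{F(\xi,\eta)-F(\xi_0,\eta)}{|\xi-\xi_0|}\,,\qquad\xi\ne\xi_0\,.
\end{equation}
Every sequence of quotients has a subsequence which converges either to a quotient or to a derivative as in Step~2 with $|\delta\xi|=1$. Thus $\mathcal K$ is compact, and by Steps~1 and~2 it has a distance $d>0$ from $\mathcal N$. Now $F(\xi,\eta)-F_0=|\xi-\xi_0|\,(g+\nu)$ with $\nu\in\mathcal N$, and $\|g+\nu\|\ge d$. The unit vectors $(g+\nu)/\|g+\nu\|$ have compact closure: their first part lies in the compact set $[0,1/d]\cdot\mathcal K$, and their second part is bounded in the finite-dimensional space $\mathcal N$.

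On this closure, the injective operator $\Rop$ is bounded from below, say by $2\epsilon$. Let $Q_m$ be the orthogonal projection which averages over the bins of the $m$-th binning. It converges strongly to the identity, and hence uniformly on compact sets. For all large $m$ we therefore have
\begin{equation}
\|Q_m\Rop(F-F_0)\|\ge\epsilon\,d\,|\xi-\xi_0|\,.
\end{equation}

Finally, $\ln z\le z-1$ implies
\begin{equation}
(\sqrt N-\sqrt{N^0})^2\le N-N^0+N^0\ln(N^0/N)\le(N-N^0)^2/N\,.
\end{equation}
All smeared rates lie between two constants $F_+\ge F_->0$, the lower one because $w_0>0$. Hence
\begin{equation}
\frac{T}{2F_+}\|Q_m\Rop(F-F_0)\|^2\le\Delta\chi^2\le\frac{2T}{F_-}\|Q_m\Rop(F-F_0)\|^2\,,
\label{equ:poisson}
\end{equation}
and \equ{layers} follows with $c=\epsilon^2d^2/(2F_+)$.\hfill$\square$

\subsection*{Proof of Result 3}

We write the difference of two rates as a weighted Abel transform. This follows the pseudolinearization idea used in Ref.~\cite{Ilmavirta}; for weighted Abel transforms with rough data, see Ref.~\cite{deHoop}. The point specific to flavor measurements is Step~2, which shows that the weight does not vanish at the midpoint of any chord. From now on $\delta V=V-V_0$, $\delta F=F-F_0$ and $D=X-X_0$ are finite differences. Both $\delta F$ and $D$ vanish for $u<u_0$, and for $u\ge u_0$ the measures $du$ and $d\cos\theta_z$ agree up to bounded factors. By \equ{poisson}, where $Q_m$ and $\Rop$ now act on the energy only, it suffices to compare $\|Q_m\Rop\,\delta F\|$ with $\|D\|$, using the measure $du$.

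{\it Step 1: a Volterra inequality.} The functional derivative of $P_{\alpha\beta}$ with respect to the potential at the point $x$ of the chord is
\begin{equation}
K_{\alpha\beta}(k,x)=2\,\mathrm{Im}\left[S_{\beta\alpha}^*\,\langle\nu_\beta|S(\ell,x)\,\Pi\,S(x,-\ell)|\nu_\alpha\rangle\right]\,.
\end{equation}
Since $[\mathcal H,\Pi]=k[M,\Pi]$, we have $|K_{\alpha\beta}|\le2$ and $|\partial_xK_{\alpha\beta}|\le2|k|\,\|[M,\Pi]\|$ for every profile. Let $K(x)$ be the sum of these kernels with the weights of \equ{rate}, averaged over the profiles $V_0+s\,\delta V$ with $0\le s\le1$, and symmetrized in $x$. Then, without approximation,
\begin{equation}
\delta F=2\int_0^\ell K(x)\,\delta V(u-x^2)\,dx=K(0)\,D(u)+\int_0^\ell K'(x)\,Y(x)\,dx\,,
\label{equ:parts}
\end{equation}
where $Y(x)=2\int_x^\ell\delta V(u-y^2)\,dy=\int_0^{u-x^2}\delta V(t)\,(u-t)^{-1/2}dt$. We insert the elementary integral
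\begin{equation}
\frac1{\sqrt{u-t}}=\frac x\pi\int_t^{u-x^2}\frac{dv}{(u-v)\sqrt{(u-x^2-v)(v-t)}}\,,\qquad x>0\,,\quad t<u-x^2\,,
\end{equation}
and exchange the integrations. This expresses $Y$ by the full columns of the shallower chords:
\begin{equation}
Y(x)=\frac x\pi\int_0^{u-x^2}\frac{D(v)\,dv}{(u-v)\sqrt{u-x^2-v}}\,.
\end{equation}
Since $\int_0^{\sqrt{u-v}}x\,(u-v-x^2)^{-1/2}dx=\sqrt{u-v}$, \equ{parts} yields
\begin{equation}
\big|Q_m\Rop\,[\delta F-K(0)D(u)]\big|_E\le\frac\Lambda\pi\int_0^u\frac{|D(v)|\,dv}{\sqrt{u-v}}\,.
\label{equ:volterra}
\end{equation}
Here $|\cdot|_E$ is the $L^2$ norm in energy, and $\Lambda$ is independent of $V$, $u$ and $m$. Young's convolution inequality gives the upper bound in \equ{free}.

Suppose now that $|Q_m\Rop K(0)|_E\ge\kappa>0$ for all $u\ge u_0$. Then $\kappa|D(u)|$ is at most $|Q_m\Rop\,\delta F|_E$ plus the right-hand side of \equ{volterra}. We multiply by $e^{-\zeta u}$ with $\zeta=4\Lambda^2/(\pi\kappa^2)$. The convolution kernel then has $L^1$ norm at most $\Lambda/\sqrt{\pi\zeta}=\kappa/2$, and Young's inequality gives
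\begin{equation}
\|D\|\le\frac2\kappa\exp\left(\frac{4\Lambda^2R^2}{\pi\kappa^2}\right)\|Q_m\Rop\,\delta F\|\,.
\label{equ:gronwall}
\end{equation}

{\it Step 2: every chord is sensitive to its midpoint.} Let $K_0(E,u)$ be the value of $K(0)$ for $V=V_0$. The $K_{\alpha\beta}$ extend to entire functions of $k$ which are bounded on the real axis. By \equ{star},
\begin{equation}
(K_0)_*=aK_{ee}(k,0)+\bar aK_{ee}(-k,0)+O(1/k)\,.
\end{equation}
We apply \equ{see} to the chord and to its two halves, each of which has the column $X_0/2$. With $\phi_j=k\mu_j\ell+p_jX_0/2$, this gives
\begin{equation}
K_{ee}(k,0)=2\sum_{i,j,l}p_ip_jp_l\sin(2\phi_l-\phi_i-\phi_j)+o(1)\,.
\end{equation}
The terms in which $l$ equals exactly one of $i$ and $j$ add up to $4\sum_{i<j}p_ip_jp_{ij}\sin(\phi_i-\phi_j)$. The other non-zero terms have the frequencies $2|\mu_{ij}|\ell$, or $|\mu_{li}+\mu_{lj}|\ell$ with distinct indices. By \equ{range}, these differ from all three frequencies $|\mu_{ij}|\ell$. Hence
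\begin{equation}
\langle(K_0)_*\cos(k\mu_{ij}\ell)\rangle=2(a+\bar a)\,p_ip_jp_{ij}\sin(p_{ij}X_0/2)\,.
\end{equation}
By (B), $X_0\notin\tau\mathbb Z$, so this is non-zero for $ij=12$ or $ij=23$. Thus $K_0(\cdot,u)$ does not vanish identically in $J$. By injectivity of $\Rop$ and continuity in $u$, the functions $\Rop K_0(\cdot,u)$ with $u_0\le u\le R^2$ form a compact set which does not contain zero. Let $2\kappa>0$ be their smallest norm.

{\it Step 3: the global bound.} If the lower bound failed for every binning, there would be profiles $V^{(m)}$ with
\begin{equation}
\|Q_m\Rop\,\delta F^{(m)}\|<\|D^{(m)}\|/m\,.
\label{equ:contra}
\end{equation}
A subsequence converges weak-$*$ to a profile $V'$, and its rates converge uniformly. The $D^{(m)}$ are bounded, so \equ{contra} gives $\Rop F(V')=\Rop F_0$. Result~1, whose proof includes exact directions, then gives $V'=V_0$. It follows that the partial columns of $V_0+s\,\delta V^{(m)}$ converge to those of $V_0$, uniformly also in $s$, and that $K^{(m)}(0)\to K_0$ uniformly. By Step~2, $|Q_m\Rop K^{(m)}(0)|_E\ge\kappa$ for all $u\ge u_0$ and all large $m$ in the subsequence. Now \equ{gronwall} contradicts \equ{contra}. The lower bound therefore holds for one binning, and for all finer ones because the binnings are nested.

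{\it Step 4: nearby weights.} Applied to a single channel, Step~1 gives $\|\delta P_{\alpha\beta}\|\le\mathrm{const}\cdot\|D\|$ without using (A). Changing the weights by at most $\epsilon$ thus changes $\delta F$ by at most $\mathrm{const}\cdot\epsilon\|D\|$ in norm. For small $\epsilon$, both bounds in \equ{free} survive with modified constants.\hfill$\square$

\end{document}
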